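\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\thref}[1]{Theorem~{\rm\ref{#1}}}
\newcommand{\leref}[1]{Lemma~{\rm\ref{#1}}}
\newcommand{\coref}[1]{Corollary~{\rm\ref{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gk}{GKdim}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\cend}{Cend}
\DeclareMathOperator{\rad}{Rad}

\begin{document}

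\title[Conformal algebras of linear growth without identity]{Associative conformal algebras of linear growth without identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated associative conformal algebra of Gelfand--Kirillov dimension less than two has at most linear growth and a nilpotent radical, and we classify the semisimple algebras of this kind. No identity or idempotent is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Conformal algebras arose in \cite{K1} as an axiomatic description of operator product expansions. The associative ones appear as algebras of operators on conformal modules, and they are the only ones considered here. Throughout, $\kk$ is an algebraically closed field of characteristic zero and $H=\kk[\d]$.

\begin{definition}\label{maindef}
An (associative) \emph{conformal algebra} is an $H$-module $C$ with a $\kk$-bilinear map $C\times C\to C[\lambda]$, $(a,b)\mapsto a_\lambda b$, such that
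\begin{enumerate}
\item $(\d a)_\lambda b=-\lambda\, a_\lambda b$ and $a_\lambda(\d b)=(\d+\lambda)(a_\lambda b)$;
\item $a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c$.
\end{enumerate}
\end{definition}

The study of finitely generated conformal algebras of linear growth was begun by Retakh. He proved that the simple unital ones are the algebras $\cend_n$ \cite{Re1}. In \cite{Re2} he showed that a semisimple unital one embeds into the direct sum of some $\cend_n$ and a current algebra. Zelmanov \cite{Ze} treated simple algebras with an idempotent. Kolesnikov \cite{Ko2} settled the simple case in general, the answer being the left ideals $\cend_{n,Q}$ of $\cend_n$. He also described the radical and the semisimple quotient of an algebra with a finite faithful representation \cite{Ko1}.

The general case cannot be reduced to these. There is a finitely generated torsion-free conformal algebra of linear growth which has no finite faithful representation and lies in no unital algebra \cite{Ko3}. Even a prime algebra need not contain an idempotent (Example~\ref{ex.comm}).

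We treat the general case, and we replace the embedding of \cite{Re2} by a description up to isomorphism. Call a conformal algebra $C$ \emph{almost current over $B$} if
\[
\cur I\subset C\subset\cur B,
\]
where $B$ is a finitely generated semiprime algebra with $\gk B\leq 1$, $I$ is an essential ideal of $B$, and the coefficients of the elements of $C\subset B[\d]$ span $B$. The ideal $I$ then has finite codimension. Thus $C$ is the preimage of a subalgebra of the current algebra over the finite-dimensional algebra $B/I$.

\begin{theorem}\label{theo}
Let $C$ be a finitely generated conformal algebra with $\gk C<2$. Then
\begin{itemize}
\item[(i)] $\gk C$ is $0$ or $1$, and the algebra $C/\d C$ satisfies a polynomial identity;
\item[(ii)] $C$ has a largest nilpotent ideal $\rad C$;
\item[(iii)] for some $l\geq0$ and some almost current algebra $C'$ (possibly zero),
\[
C/\rad C\cong C'\oplus\cend_{n_1,Q_1}\oplus\dots\oplus\cend_{n_l,Q_l}.
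\]
\end{itemize}
Conversely, every such direct sum is finitely generated, semisimple, and of Gelfand--Kirillov dimension at most $1$. The summands are uniquely determined. Every isomorphism between almost current algebras over $B$ and over $B_1$ is induced by an isomorphism $B\to B_1$.
\end{theorem}

This is the conformal counterpart of Bergman's gap theorem together with the theorem of Small, Stafford and Warfield \cite{SSW}. Both (i) and (ii) fail in dimension $2$.

The main tool is an ordinary finitely generated algebra which has the same growth as $C$, whatever that growth is (\thref{growth}). The arguments of \cite{Re1,Re2,Ko2} rely on the algebra of zeroth coefficients, essentially $C/\d C$, whose finite generation is obtained there under extra hypotheses. We use several quotients $C/(\d+\alpha)C$ at once, and finite generation then follows from Lagrange interpolation. The classical theorems just mentioned and Kolesnikov's conformal Burnside theorem are used without proof.

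The first section fixes notation and recalls the results on conformal algebras that we need. The second proves \thref{theo} (see \coref{gap} and Theorems~\ref{radical}, \ref{almost}, \ref{semisimple}). The third contains examples.

\section{Preliminaries}\label{sec.prelim}

We refer to \cite{K1,K2} for background. The word ``algebra'' alone means an ordinary associative $\kk$-algebra, not necessarily unital.

For $\alpha\in\kk$ we write $a_\alpha b$ for the value of $a_\lambda b$ at $\lambda=\alpha$. We use freely that a subspace contains all coefficients of a polynomial as soon as it contains its values at infinitely many points. For subspaces $Y,Z\subset C$, let $YZ$ be the span of all $y_\alpha z$ with $y\in Y$, $z\in Z$, $\alpha\in\kk$. This product is associative. Ideals are $H$-submodules, and simple and nilpotent algebras are defined as usual. We call $C$ \emph{semisimple} if it has no non-zero nilpotent ideals, and \emph{prime} if the product of any two non-zero ideals is non-zero.

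\subsection{Basic examples}

\begin{example}\label{ex.cur}
The \emph{current algebra} over an algebra $B$ is $\cur B=B[\d]$ with the product $a_\lambda b=a(-\lambda)b(\d+\lambda)$. Thus
\begin{equation}\label{eq.values}
a(\alpha)b(\beta)=(a_{-\alpha}b)(\alpha+\beta).
\end{equation}
Degrees and coefficients of elements of $\cur B$ are taken with respect to $\d$, and $B$ is identified with the constants. We call a subalgebra $C\subset\cur B$ \emph{full} if the coefficients (equivalently, the values) of its elements span $B$. By \eqref{eq.values} this span is always a subalgebra of $B$. So any subalgebra of a current algebra is full in a suitable current algebra.
\end{example}

\begin{example}\label{ex.cend}
The conformal algebra $\cend_n$ is $M_n(\kk[\d,v])$ with the product
\[
a_\lambda b=a(-\lambda,v)\,b(\d+\lambda,v+\lambda).
\]
For $Q\in M_n(\kk[v])$ put $\cend_{n,Q}=M_n(\kk[\d,v])\,Q(v-\d)$. \emph{We always assume that $\det Q\neq0$.} Then $\cend_{n,Q}$ is simple and finitely generated, has infinite rank over $H$, and has linear growth \cite{BKL,Ko2}.
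\end{example}

The following invariant separates the two examples. For $a\in C$ put
\[
\nu(a)=\sup\{\deg_\lambda a_\lambda(g_\gamma a)\mid g\in C,\ \gamma\in\kk\},
\]
where $\deg 0=-\infty$. Clearly $\nu(\varphi(a))\leq\nu(a)$ for every surjective homomorphism $\varphi$.

\begin{lemma}\label{nu}
{\rm(i)} If $C\subset\cur B$, then $\nu(a)\leq2\deg a$ for all $a\in C$. Equality holds if $C$ is full and $B$ is semiprime.

{\rm(ii)} If $C=\cend_{n,Q}$, then $\nu(a)=\infty$ for all $a\neq0$.
\end{lemma}

\begin{proof}
(i) Let $a\neq 0$ have degree $e$ and leading coefficient $b$. Then
\begin{equation}\label{eq.top}
\begin{split}
a_\lambda(g_\gamma a)&=a(-\lambda)\,g(-\gamma)\,a(\d+\lambda+\gamma)\\
&=(-1)^e\,b\,g(-\gamma)\,b\,\lambda^{2e}+\text{lower powers of }\lambda.
\end{split}
\end{equation}
If $C$ is full, the elements $g(-\gamma)$ span $B$. If $B$ is semiprime, $bBb\neq0$.

(ii) For $g=v^me_{ij}Q(v-\d)$ we have
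\[
a_\lambda(g_0a)=(v+\lambda)^m\,a(-\lambda,v)\,e_{ij}\,Q(v+\lambda)\,a(\d+\lambda,v+\lambda).
\]
This is non-zero for a suitable matrix unit $e_{ij}$, and $m$ is arbitrary.
\end{proof}

\subsection{Finite modules}

A $C$-module is an $H$-module $V$ with a map $C\times V\to V[\lambda]$ obeying the rules of Definition~\ref{maindef}. It is \emph{finite} if it is finitely generated over $H$. It is \emph{irreducible} if $CV\neq0$ and its only submodules are $0$ and $V$.

Torsion plays no part in products \cite{DK}. Indeed, let $0\neq h\in H$, $a\in C$, $\xi\in V$. If $h\xi=0$, then $h(\d+\lambda)a_\lambda\xi=0$; if $ha=0$, then $h(-\lambda)a_\lambda\xi=0$. In both cases the highest power of $\lambda$ shows that $a_\lambda\xi=0$. In particular, the torsion of $C$ is an ideal with zero square, and a finite irreducible module is free over $H$.

The next theorem, conjectured by Kac, is the main result of \cite{Ko1}.

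\begin{theorem}[Kolesnikov]\label{burnside}
Let $V$ be a finite irreducible $C$-module of rank $n$. Then the quotient of $C$ by the kernel of the action is isomorphic to $\cur M_n(\kk)$ or to some $\cend_{n,Q}$.
\end{theorem}

\subsection{Gelfand--Kirillov dimension}\label{subsec.gk}

Let $C$ be generated by a finite set $X$. A \emph{word} of length $j$ is an element
\begin{equation}\label{eq.word}
w=(\cdots(({x_1}_{\,\mu_1}x_2)_{\mu_2}x_3)\cdots)_{\mu_{j-1}}x_j,\qquad x_i\in X,\ \mu_i\in\kk.
\end{equation}
Let $C_r$ be the $H$-span of the words of length at most $r$. It is a finitely generated $H$-module. By associativity it contains all products of at most $r$ generators, so $C=\bigcup C_r$. Following \cite{Re1}, put
\[
\gk C=\limsup_{r\to\infty}\frac{\log\rk C_r}{\log r},
\]
and $\gk C=0$ if $C$ is torsion. This number does not depend on $X$ and does not increase on passing to subalgebras or quotients. Also $\gk\cur B=\gk B$. Factoring out the torsion does not change $\rk C_r$.

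\section{Structure of conformal algebras of linear growth}\label{sec.main}

\subsection{Ordinary algebras of linear growth}

For an algebra $A$ with a chosen finite generating set, $A_r$ denotes the span of the products of at most $r$ generators. We write $A^1$ for $A$ with an identity adjoined. Part (i) below is due to Bergman (see \cite[Chapter 2]{KL} and \cite{PSW}), and part (ii) is from \cite{SW,SSW}.

\begin{theorem}\label{ssw}
Let $A$ be a finitely generated algebra with $\gk A<2$.

{\rm(i)} There is a constant $c$ with $\dim A_r\leq cr$ for all $r\geq1$. Thus $\gk A$ is $0$ or $1$.

{\rm(ii)} $A$ satisfies a polynomial identity and its prime radical is nilpotent. If $A$ is semiprime, then $A^1$ is a finite module over a finitely generated centre, and hence is Noetherian.
\end{theorem}

In a finitely generated PI algebra, the Jacobson radical equals the prime radical and all simple modules are finite-dimensional \cite[Chapter 6]{Rw}. So \thref{ssw} gives these properties too.

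Recall that an ideal is \emph{essential} if it meets every non-zero ideal non-trivially. The next lemma is standard.

\begin{lemma}\label{essential}
Let $B$ be a finitely generated semiprime algebra with $\gk B\leq1$, and let $I$ be an essential ideal. Then $I$ has zero left and right annihilators in $B$, has finite codimension, and is a finitely generated algebra.
\end{lemma}

\begin{proof}
Either annihilator is an ideal whose intersection with $I$ has zero square, so it vanishes. The algebra $B^1$ is semiprime Noetherian, and the annihilator $K$ of $I$ in $B^1$ has dimension at most $1$. The ideal $I+K$ is essential in $B^1$, so it contains a regular element by Goldie's theorem. Factoring out such an ideal lowers $\gk$ by at least one \cite[Proposition 3.15]{KL}. Hence $B^1/(I+K)$ is finite-dimensional, and so is $B/I$.

Write $B=U\oplus I$. Choose a finite-dimensional $W\subset I$ such that $U+W$ generates $B$ and contains $U^2$. The subalgebra $I_1$ generated by $W+UW+WU+UWU$ is stable under multiplication by $U$ on both sides. Then $U+I_1$ is a subalgebra, so it equals $B$, and $I_1=I$.
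\end{proof}

\subsection{The growth of a conformal algebra}\label{subsec.growth}

Let $C$ be a conformal algebra. For $p,q\in\kk$ let $R_{pq}$ be a copy of $C/(\d+q-p)C$, and let $a[p,q]$ be the class of $a\in C$ in it. Thus $(\d a)[p,q]=(p-q)\,a[p,q]$. Define a product on $R=\bigoplus_{p,q}R_{pq}$ by
\[
a[p,u]\,b[u,q]=(a_{u-p}b)[p,q],\qquad a[p,u]\,b[u',q]=0\quad\text{for }u\neq u'.
\]
It is well defined by axiom (1) and associative by axiom (2). In particular, $R_{00}=C/\d C$ is an algebra with the product induced by $a_0b$. (The algebra $R$ is the smash product, in the manner of \cite{CM}, of the $\kk$-graded algebra $\bigoplus_\alpha C/(\d+\alpha)C$.)

Now let $C$ be generated by a finite set $X$. Fix $N\geq1$ such that
\[
\deg_\lambda x_\lambda y<N\qquad\text{for all }x,y\in X.
\]
Fix also a set $S\subset\kk$ of $N$ elements containing $0$. Let $\ell_s$, $s\in S$, be the Lagrange polynomials, so that $\deg\ell_s<N$ and $\ell_s(s')=\delta_{ss'}$. For $x,y\in X$ and $p,u,q\in\kk$, interpolation in $u$ gives
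\begin{gather}
x_{u-p}\,y=\sum_{s\in S}\ell_s(u)\,x_{s-p}\,y,\label{eq.int1}\\
x[p,u]\,y[u,q]=\sum_{s\in S}\ell_s(u)\,x[p,s]\,y[s,q].\label{eq.int2}
\end{gather}
The algebra we attach to $C$ is
\[
A=\bigoplus_{p,q\in S}R_{pq}\subset R.
\]
The proof below is a version of Roitman's reduction to normal words \cite{Ro}, with values of $\lambda$ in place of coefficients.

\begin{theorem}\label{growth}
The algebra $A$ is generated by the elements $x[p,q]$ with $x\in X$ and $p,q\in S$. If $C$ is torsion-free, then for all $r\geq2$
\[
N^{-2}\dim A_r\leq\rk C_r\leq|X|\,(1+\dim A_{r-1}),
\]
and so $\gk A=\gk C$.
\end{theorem}

\begin{proof}
For the word \eqref{eq.word} we have
\begin{equation}\label{eq.path}
w[p,q]=x_1[p,u_1]\,x_2[u_1,u_2]\cdots x_j[u_{j-1},q],\qquad u_i=p+\mu_i.
\end{equation}
Applying \eqref{eq.int2} to each $u_i$ in turn, we write this as a linear combination of similar products with all $u_i\in S$. This proves the first claim and shows that
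\[
A_r=\bigoplus_{p,q\in S}C_r[p,q].
\]
If $C$ is torsion-free, then $C_r$ is a free $H$-module, so $\dim C_r[p,q]\leq\rk C_r$. This gives the first inequality.

Let $w'$ be a word, $x\in X$ and $\mu\in\kk$. We claim that
\[
w'_\mu x=\sum_{s\in S}\ell_s(\mu)\,w'_sx.
\]
If $w'\in X$, this is \eqref{eq.int1} with $p=0$. Otherwise $w'=w''_py$ with $y\in X$. Then $w'_\mu x=w''_p(y_{\mu-p}x)$, and \eqref{eq.int1} applies again. The element $w'_sx$ depends only on $x$ and on the class $w'[0,s]$, and it is linear in this class. Hence the words of length $2,\dots,r$ span a space of dimension at most
\[
|X|\sum_{s\in S}\dim C_{r-1}[0,s]\leq|X|\dim A_{r-1}.
\]
The second inequality follows.
\end{proof}

\begin{corollary}\label{gap}
Let $C$ be finitely generated with $\gk C<2$. Then $\gk C$ is $0$ or $1$, there is a constant $c$ with $\rk C_r\leq cr$ for all $r$, and $C/\d C$ is a PI algebra.
\end{corollary}

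\begin{proof}
If $C$ is torsion-free, apply \thref{ssw} to $A$, which contains $C/\d C$ as the subalgebra $R_{00}$. In general, pass to the quotient by the torsion. This changes $C/\d C$ only by an ideal with zero square.
\end{proof}

We record one more consequence of \eqref{eq.int2}. Put
\[
R_{*S}=\bigoplus_{p\in\kk,\,s\in S}R_{ps},\qquad R_{S*}=\bigoplus_{s\in S,\,q\in\kk}R_{sq}.
\]
The space $R^2$ is spanned by products \eqref{eq.path} with $j\geq2$, in which we may take $u_1\in S$. Therefore
\begin{equation}\label{eq.morita}
R^2\subset R_{*S}R_{S*}.
\end{equation}

\subsection{The radical}

Let $\mathcal M_{\rm cur}$ be the set of ideals $M$ of $C$ such that $C/M\cong\cur M_n(\kk)$ for some $n$. Let $\mathcal M_{\rm cend}$ be the set of those with $C/M\cong\cend_{n,Q}$ for some $n$ and $Q$. Denote by $J$ the intersection of all these ideals ($J=C$ if there are none). All the quotients in question are simple, so $J$ contains every nilpotent ideal. By \thref{burnside}, $J$ annihilates every finite irreducible module.

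\begin{lemma}\label{finitemod}
For every finite $C$-module $V$ there is $m$ with $J^mV=0$.
\end{lemma}

\begin{proof}
We use induction on $\rk V$. Since $C$ annihilates torsion, we may assume that $V$ is non-zero and torsion-free. Take a non-zero submodule $W$ of least rank. For every non-zero submodule $W'\subset W$ the quotient $W/W'$ is torsion, so $CW\subset W'$. Thus $CW$ has no proper non-zero submodules, and it is either irreducible or annihilated by $C$. In both cases $J^2W\subset JCW=0$. Now apply the inductive hypothesis to $V/W$.
\end{proof}

\begin{theorem}\label{radical}
If $C$ is finitely generated and $\gk C<2$, then $J$ is nilpotent. Hence $J=\rad C$ is the largest nilpotent ideal of $C$.
\end{theorem}

\begin{proof}
The torsion of $C$ has zero square and so lies in $J$. We may therefore assume that $C$ is torsion-free. Then $A$ satisfies the hypothesis of \thref{ssw}. Consider the ideals
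\[
J_A=\bigoplus_{p,q\in S}J[p,q]\subset A,\qquad J_R=\bigoplus_{p,q\in\kk}J[p,q]\subset R.
\]

\textbf{Step 1.} \emph{$J_A$ annihilates every simple $A$-module $U$.}

The module $U$ is finite-dimensional; let $\rho\colon A\to\End U$ be the action. For $x\in X$, $p,q\in S$ and $a\in C$, consider the function of $u\in\kk$ given by
\[
\Phi_{xpq}(a)(u)=\rho\bigl(x[p,u]\,a[u,q]\bigr)=\rho\bigl((x_{u-p}\,a)[p,q]\bigr).
\]
It is a polynomial in $u$, and $\Phi_{xpq}(\d a)=(u-q)\Phi_{xpq}(a)$. Thus $\Phi_{xpq}$ is an $H$-linear map from $C$ to the finite free $H$-module $(\End U)[u]$, on which $\d$ acts as $u-q$. Let $L$ be the intersection of the kernels of these finitely many maps. Then $C/L$ is finitely generated over $H$.

We check that $L$ is a left ideal. Let $a\in L$, $y\in X$ and $\alpha\in\kk$. By \eqref{eq.int2},
\begin{align*}
x[p,u]\,(y_\alpha a)[u,q]&=x[p,u]\,y[u,u+\alpha]\,a[u+\alpha,q]\\
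&=\sum_{s\in S}\ell_s(u)\,x[p,s]\,\bigl(y[s,u+\alpha]\,a[u+\alpha,q]\bigr).
\end{align*}
Each $x[p,s]$ lies in $A$, and each factor in parentheses lies in $\ker\rho$. So $y_\alpha a\in L$. As $X$ generates $C$, we get $CL\subset L$.

By \leref{finitemod} applied to $C/L$, we have $J^m\subset L$ for some $m$. Taking $u\in S$ in the definition of $L$, we see that $\rho(x[p,u]\,J_A^m)=0$ for every generator $x[p,u]$ of $A$. Hence $\rho(J_A)^{m+1}=0$. The algebra $\rho(A)$ acts irreducibly and so has no non-zero nilpotent ideals. Thus $\rho(J_A)=0$.

\textbf{Step 2.} \emph{$J$ is nilpotent.}

By Step 1, $J_A$ lies in the Jacobson radical of $A$. So $J_A^m=0$ for some $m$. Since $R_{S*}J_RR_{*S}\subset J_A$, inclusion \eqref{eq.morita} gives
\[
J_R^{3m+2}\subset(R^2J_R)^mR^2\subset R_{*S}\,J_A^m\,R_{S*}=0.
\]
Therefore every $a\in J^{3m+2}$ has $a[p,q]=0$ for all $p$ and $q$. That is, $a\in(\d+\alpha)C$ for every $\alpha\in\kk$. Then $a_\alpha b=0$ for all $\alpha\in\kk$ and $b\in C$, and so $J^{3m+3}=0$.
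\end{proof}

\begin{remark}\label{pi}
The conclusion of \thref{radical} holds, in any growth, for every finitely generated $C$ such that $C/\d C$ is PI. Indeed, write $S=\{s_1,\dots,s_N\}$ and grade $A$ by $\ZZ/N\ZZ$, placing $R_{s_is_j}$ in degree $j-i$. The component of degree zero is a direct sum of copies of $C/\d C$, so $A$ is PI by \cite{BC}. Its simple modules are then finite-dimensional, and its Jacobson radical is nilpotent by the Razmyslov--Kemer--Braun theorem \cite{Br}. Steps 1 and 2 use nothing else.
\end{remark}

\subsection{Subalgebras of current algebras}

\begin{lemma}\label{constants}
Let $C$ be a full subalgebra of $\cur B$, and let $I=C\cap B$.

{\rm(i)} $I$ is an ideal of $B$.

{\rm(ii)} If $b$ is the leading coefficient of an element of $C$, then $bBb\subset I$.

{\rm(iii)} If $C$ is finitely generated, then so is $B$, and $\gk B=\gk C$.
\end{lemma}

\begin{proof}
(i) Let $z\in I$, $a\in C$ and $\beta\in\kk$. Then $a(\beta)z=a_{-\beta}z\in C$. The coefficients of $z_\lambda a=z\,a(\d+\lambda)$ show that $z\,a^{(j)}(\d)\in C$ for all derivatives $a^{(j)}$ of $a$. By Taylor's formula,
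\[
z\,a(\beta)=\sum_j\frac{(\beta-\d)^j}{j!}\,z\,a^{(j)}(\d)\in C.
\]
It remains to recall that the values $a(\beta)$ span $B$.

(ii) This follows from \eqref{eq.top}.

(iii) Let $X$ be a finite generating set of $C$, and let $e$ bound the degrees of its elements. The coefficients of these elements generate $B$. For this generating set, $B_r$ is spanned by the products $x_1(\alpha_1)\cdots x_j(\alpha_j)$ with $j\leq r$. By \eqref{eq.values}, these are values of elements of $C_r$.

Every word has degree at most $e$, because $w_\mu x=w(-\mu)\,x(\d+\mu)$. Choose a maximal $H$-independent set of words of length at most $r$, and let $W$ be the span of their coefficients. Then $\dim W\leq(e+1)\rk C_r$. The image of $C_r$ in the free $H$-module $B[\d]/W[\d]$ is torsion, hence zero. So $B_r\subset W$, and $\gk B\leq\gk C$. The reverse inequality holds because $C\subset\cur B$.
\end{proof}

\begin{theorem}\label{almost}
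{\rm(i)} Let $C$ be a finitely generated semisimple subalgebra of a current algebra, with $\gk C\leq1$. Then $C$ is isomorphic to an almost current algebra.

{\rm(ii)} An almost current algebra $C$ over $B$ is finitely generated and semisimple, and $\gk C=\gk B$. It is prime if and only if $B$ is prime.

{\rm(iii)} Let $C$ and $C_1$ be almost current over $B$ and $B_1$. Every isomorphism $\varphi\colon C\to C_1$ is given by applying an isomorphism $B\to B_1$ to the coefficients.
\end{theorem}

\begin{proof}
(i) We may assume that $C$ is full in $\cur B$. By Zorn's lemma, choose an ideal $K_0$ of $B$ maximal with respect to $C\cap\cur K_0=0$, and replace $B$ by $B/K_0$. Now $C\cap\cur K\neq0$ for every non-zero ideal $K$ of $B$. As $C$ is semisimple, such a $K$ is not nilpotent. So $B$ is semiprime.

Let $b\in K$ be the leading coefficient of a non-zero element of $C\cap\cur K$. By \leref{constants}, the ideal $I=C\cap B$ satisfies $0\neq bBb\subset I\cap K$. Thus $I$ is essential, and clearly $\cur I\subset C$. By the same lemma, $B$ is finitely generated and $\gk B\leq1$.

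(ii) Let $\cur I\subset C$ with $I$ essential. By \leref{essential}, $\cur I$ is a finitely generated conformal algebra and $C/\cur I$ is finitely generated over $H$. So $C$ is finitely generated, and $\gk C=\gk B$ by \leref{constants}.

Let $P$ be a non-zero ideal of $C$. Choose $a\in P$ and $\beta\in\kk$ with $a(\beta)\neq0$. For $z,z'\in I$ we have
\[
z'a(\beta)z=z'_0(a_{-\beta}z)\in P.
\]
So $P$ contains the ideal $Ia(\beta)I$ of $B$, which is non-zero by \leref{essential}. It follows that $C$ is semisimple, and that $C$ is prime if $B$ is. Conversely, if $K_1K_2=0$ for non-zero ideals $K_i$ of $B$, then $\cur(K_1\cap I)$ and $\cur(K_2\cap I)$ are non-zero ideals of $C$ with zero product.

(iii) The ideals $I=C\cap B$ and $I_1=C_1\cap B_1$ are essential. By \leref{nu}, $\varphi$ preserves degrees, so $\varphi(I)=I_1$. Let $b=\sum_ia_i(\alpha_i)$, where $a_i\in C$ and $\alpha_i\in\kk$. For $z\in I$ we have
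\[
\varphi(bz)=\sum_i\varphi\bigl((a_i)_{-\alpha_i}z\bigr)=\Bigl(\sum_i\varphi(a_i)(\alpha_i)\Bigr)\varphi(z).
\]
Since $I_1$ has zero left annihilator, the element $f(b)=\sum_i\varphi(a_i)(\alpha_i)$ depends only on $b$. It is characterized by the condition $\varphi(bz)=f(b)\varphi(z)$ for all $z\in I$. This condition shows that $f\colon B\to B_1$ is a homomorphism. The same construction for $\varphi^{-1}$ gives its inverse. Finally, $\varphi(a)(\alpha)=f(a(\alpha))$ for all $a\in C$ and $\alpha\in\kk$.
\end{proof}

\subsection{Classification of semisimple conformal algebras of linear growth}

In the next three lemmas, $C$ is finitely generated with $\gk C<2$, and $X$ and $N$ are as in Section~\ref{subsec.growth}. We first treat the quotients of current type.

\begin{lemma}\label{degree}
If $\pi\colon C\to\cur M_n(\kk)$ is a surjective homomorphism, then $\deg\pi(x)\leq n+N-2$ for all $x\in X$.
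\end{lemma}

\begin{proof}
Write $\bar x=\pi(x)$. Let $x,y\in X$, and let $f(\alpha,\beta)$ be a non-zero entry of the matrix $\bar x(\alpha)\bar y(\beta)$, where $\alpha,\beta$ are variables. We claim that the total degree $e$ of $f$ is at most $n+N-2$. We may assume that $e\geq N$.

By \eqref{eq.values}, $f=\sum_{j<N}\alpha^jf_j(\alpha+\beta)$ for some polynomials $f_j$. So the homogeneous component of $f$ of degree $e$ is divisible by $(\alpha+\beta)^{e-N+1}$. A non-zero polynomial in one variable with $m$ terms has no non-zero root of multiplicity $m$ or more. (This is Haj\'os' lemma: apply powers of $\alpha\,d/d\alpha$ and use the Vandermonde determinant.) Hence this component has at least $e-N+2$ terms.

Write $f=\sum f_{ij}\alpha^i\beta^j$. Since $f_{ij}=0$ for $i+j>e$, the rows and columns of $(f_{ij})$ through these terms form a non-singular triangular submatrix. So $(f_{ij})$ has rank at least $e-N+2$. On the other hand, $f$ is a sum of $n$ products $g(\alpha)h(\beta)$, so the rank is at most $n$. This proves the claim.

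Let $b$ be a coefficient of $\bar x$ at a power higher than $n+N-2$. By the claim, $bb'=0$ for every coefficient $b'$ of every $\bar y$. These coefficients generate $M_n(\kk)$, so $b=0$.
\end{proof}

\begin{lemma}\label{curpart}
Let $K$ be the intersection of the ideals in $\mathcal M_{\rm cur}$. Then $C/K$ is isomorphic to an almost current algebra.
\end{lemma}

\begin{proof}
For each $M\in\mathcal M_{\rm cur}$ fix a surjection $\pi_M\colon C\to\cur M_{n(M)}(\kk)$ with kernel $M$. It induces a surjection $C/\d C\to M_{n(M)}(\kk)$. As $C/\d C$ is PI by \coref{gap}, the numbers $n(M)$ are bounded.

By \leref{degree}, the degrees of the polynomials $\pi_M(x)$, $x\in X$, are bounded independently of $M$. So the family $(\pi_M(x))_M$ is an element of $\cur\Pi$, where $\Pi=\prod_MM_{n(M)}(\kk)$. Since $X$ generates $C$, the map $a\mapsto(\pi_M(a))_M$ is a homomorphism $C\to\cur\Pi$ with kernel $K$. The algebra $C/K$ is a subdirect product of simple algebras, hence semisimple. Now \thref{almost}(i) applies.
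\end{proof}

We use the Chinese remainder theorem in the following form. Let $C/M$ be simple, and let $K_1,\dots,K_j$ be ideals not contained in $M$. Each of them maps onto $C/M$, hence so does their product, and hence so does $K=\bigcap K_i$. Therefore
\begin{equation}\label{eq.crt}
C/(K\cap M)\cong C/K\oplus C/M.
\end{equation}

\begin{lemma}\label{cendpart}
The set $\mathcal M_{\rm cend}$ is finite.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_l\in\mathcal M_{\rm cend}$ be distinct, and put $D_i=C/M_i$. By \eqref{eq.crt}, $C$ maps onto $D_1\oplus\dots\oplus D_l$. Let $Y_{i,r}$ be the intersection of $D_i$ with the image of $C_r$. Choose $r_0$ such that all $Y_{i,r_0}$ are non-zero. We claim that $\rk Y_{i,r+1}>\rk Y_{i,r}$ for $r\geq r_0$.

Suppose not. Then the $H$-module
\[
Y=\{a\in D_i\mid ha\in Y_{i,r}\text{ for some }0\neq h\in H\}
\]
contains $Y_{i,r+1}$. Let $a\in Y$, with $ha\in Y_{i,r}$, and let $x$ be the image of a generator. Both
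\[
h(\d+\alpha)\,x_\alpha a=x_\alpha(ha)\qquad\text{and}\qquad h(-\alpha)\,a_\alpha x=(ha)_\alpha x
\]
lie in $Y_{i,r+1}$. Hence $x_\alpha a$ and $a_\alpha x$ lie in $Y$ for almost all $\alpha$, and so for all $\alpha$. Thus $Y$ is a non-zero ideal of finite rank in $D_i$. This is impossible, since $D_i$ is simple of infinite rank.

It follows that $\rk C_r\geq l(r-r_0)$ for all $r\geq r_0$. By \coref{gap}, $l\leq c$.
\end{proof}

\begin{theorem}\label{semisimple}
A conformal algebra is finitely generated, semisimple, and of Gelfand--Kirillov dimension less than $2$ if and only if it is isomorphic to
\[
C'\oplus\cend_{n_1,Q_1}\oplus\dots\oplus\cend_{n_l,Q_l},
\]
where $l\geq0$ and $C'$ is almost current. The summands are uniquely determined as ideals, up to order.
\end{theorem}

\begin{proof}
By \thref{almost}(ii) and Example~\ref{ex.cend}, such a sum is finitely generated and semisimple, and its dimension is at most $1$.

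Conversely, let $C$ have the three properties. Let $K$ be as in \leref{curpart}, and write $\mathcal M_{\rm cend}=\{M_1,\dots,M_l\}$. By \thref{radical},
\[
K\cap M_1\cap\dots\cap M_l=0.
\]
By \leref{nu}, $\nu$ never takes the value $\infty$ on the almost current algebra $C/K$, but it does on $C/M_i$. So $C/M_i$ is not a quotient of $C/K$, and $K\not\subset M_i$. Repeated use of \eqref{eq.crt} gives
\[
C\cong C/K\oplus C/M_1\oplus\dots\oplus C/M_l.
\]

In any such decomposition, $C'=\{a\mid\nu(a)<\infty\}$ by \leref{nu}. The sum of the other summands is the annihilator of $C'$, and those summands are its minimal ideals.
\end{proof}

Applying \thref{semisimple} to $C/\rad C$ completes the proof of \thref{theo}. The isomorphisms among the algebras $\cend_{n,Q}$ are determined in \cite{BKL}. We single out some special cases of the theorem.

\begin{corollary}\label{prime}
The finitely generated prime conformal algebras of linear growth are exactly the algebras $\cend_{n,Q}$ and the almost current algebras over prime algebras of linear growth.
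\end{corollary}

\begin{proof}
A prime algebra is semisimple and has only one non-zero summand. Now use \thref{semisimple} and \thref{almost}(ii).
\end{proof}

\begin{remark}
A simple almost current algebra equals $\cur I$. Then $B=I$ is simple, so $B\cong M_n(\kk)$ by \thref{ssw}. Thus \coref{prime} contains the classification of simple algebras in \cite{Ko2}.

If $C$ is unital in the sense of \cite{Re1}, so are its summands, and a unital $\cend_{n,Q}$ is isomorphic to $\cend_n$ by \cite{Re1}. Hence a semisimple unital algebra as in \cite{Re2} is actually a direct sum of algebras $\cend_{n_i}$ and an almost current algebra.
\end{remark}

Retakh \cite{Re2} conjectured that every torsion-free conformal algebra embeds into a unital one, and asked how small the dimension of the latter can be. The conjecture fails already in linear growth \cite{Ko3}, but it holds there for semisimple algebras.

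\begin{corollary}
A finitely generated semisimple conformal algebra $C$ with $\gk C<2$ embeds into a finitely generated unital semisimple conformal algebra of the same Gelfand--Kirillov dimension.
\end{corollary}

\begin{proof}
If $C'$ is almost current over $B$, take $\cur B^1\oplus\cend_{n_1}\oplus\dots\oplus\cend_{n_l}$.
\end{proof}

\section{Examples}\label{sec.examples}

We begin with two families of almost current algebras. The first consists of prime algebras that are neither simple nor unital.

\begin{example}\label{ex.comm}
Let $B=t\,\kk[t]$ and $I=t^2\kk[t]$. For a monic polynomial $f\in H$ put
\[
C_f=Hf(\d)\,t+\cur I\subset\cur B.
\]
All products in $\cur B$ lie in $\cur I$, so $C_f$ is a subalgebra. It is almost current over $B$, hence finitely generated, prime and of linear growth. It contains no element $e\neq0$ with $e_0e=e$, since $e_0e=e(0)e(\d)$ is divisible by a higher power of $t$ than $e$ is.

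The automorphisms of $B$ are the maps $t\mapsto\gamma t$ with $\gamma\neq0$, and they preserve each $C_f$. By \thref{almost}(iii), the algebras $C_f$ are pairwise non-isomorphic. For $f\neq1$ the algebra $C_f$ is not isomorphic to a current algebra. Indeed, a current algebra is spanned over $H$ by elements with $\nu\leq0$, while by \leref{nu} all such elements of $C_f$ lie in $I$.
\end{example}

The second family shows that the finite quotient $C/\cur I$ is subject to no restriction beyond the one in the definition.

\begin{example}
Let $E$ be any subalgebra of $\cur M_n(\kk)$, and let $B_E$ be the span of its coefficients. Put $I=tM_n(\kk[t])$. Then $B=B_E+I$ is a finitely generated prime algebra of linear growth. The algebra $C=E+\cur I$ is almost current over $B$, and $C/\cur I\cong E$. For $n=2$ and $E=H(1+\d e_{12})$ we recover the non-current unital algebra of \cite[Section 3]{Re2}, through the map $b\mapsto b(1+\d e_{12})$.
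\end{example}

Finally, the hypotheses of \thref{theo} cannot be weakened. Let $W$ be the Weyl algebra. Then $C=\cur W$ is simple and unital with $\gk C=2$, and $C/\d C=W$ satisfies no polynomial identity. A monomial algebra of a familiar type shows that (ii) also fails in dimension $2$.

\begin{example}
Let $B$ be the quotient of the free algebra on $x,y$ by all monomials that are not subwords of the infinite word
\[
xy\,xy^2\,xy^4\,xy^8\cdots.
\]
Each $u_i=xy^{2^i}x$ occurs in this word exactly once, starting at position $2^i+i$. So a subword of length $n$ with at least two letters $x$ starts among the first $2n$ letters. There are at most $n+1$ other subwords of length $n$. Hence $\gk B\leq2$.

The ideal $K_i$ generated by $u_i$ has zero square. But $\sum K_i$ is not nilpotent, because $u_0y^2u_2y^8\cdots u_{2m}\neq0$ for every $m$. Thus $\cur B$ has no largest nilpotent ideal, and by \thref{theo} its dimension is exactly $2$.
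\end{example}

Finite generation is needed as well. The current algebra over the strictly upper triangular infinite matrices with finitely many non-zero entries is locally nilpotent. So all its finitely generated subalgebras have dimension $0$, yet it has no largest nilpotent ideal.

\end{document}
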